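\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Chaotifying polynomial systems with preassigned symmetry and preassigned equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all finite groups $G\subset O(m)$, $m\geq 3$, and all finite sets $S\subset\R^m$ for which there is a polynomial system with symmetry $G$, with equilibrium set exactly $S$, and with a robust chaotic attractor having the whole symmetry. The attractor can be taken uniformly hyperbolic unless $m=3$ and $G$ is not cyclic. In that case the symmetry forces at least $|G|/2$ equilibria to lie in the attractor, and this number is attained. We also determine the symmetry groups of hyperbolic attractors of flows in dimensions three and four.
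\end{abstract}

\section{Introduction}

Symmetry is a standard tool for multiplying the equilibria and the wings of a chaotic system. Examples are the $n$-fold covers of the proto-Lorenz system \cite{MS} and the covers with more general groups studied in \cite{GL}. Chaotic maps with polyhedral symmetry have been explored numerically in \cite{Re}. In \cite{WC}, Wang and Chen lifted a quadratic system with one stable equilibrium to systems with $n$ equilibria. In \cite{ZS}, Zeraoulia and Sprott extended this lift to dimension $m$, turning $q$ equilibria into $nq$, and named the procedure \textit{chaotification by symmetry}. The systems of \cite{WC,ZS} have cyclic symmetry, are singular on the axis, and are not proved to be chaotic.

The closest rigorous work is that of Field, Melbourne and Nicol \cite{FMN}. They described the symmetry groups of attractors of smooth flows, and showed that a finite group without reflections imposes no restriction when $m\geq3$. They realized the possible groups by hyperbolic attractors when $m\geq5$. Their flows are not polynomial and do not have preassigned equilibria. To our knowledge, the hyperbolic problem for flows has not been settled for $m=3$ and $m=4$.

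In this paper, we solve the symmetry problem and the equilibrium problem together. Let $G\subset O(m)$ be finite, $m\geq3$, and let $S$ be a finite $G$-invariant set, possibly empty. We prove that a polynomial system with symmetry $G$, equilibrium set $S$ and a fully symmetric robust chaotic attractor exists if and only if
\begin{enumerate}
\item[(i)] $G$ contains no reflection;
\item[(ii)] $0\in S$, or $G$ fixes a nonzero vector;
\item[(iii)] in case $m=3$ and $G$ is not cyclic, some point of $S$ is fixed by at most two elements of $G$.
\end{enumerate}
The interest of (iii) is that, in three dimensions, symmetry and robust chaos together force equilibria that neither forces alone. For example, a robust chaotic attractor with the rotational symmetry of the icosahedron contains at least $30$ equilibria. We also show that the hyperbolic realization of \cite{FMN} holds for $m=4$, and holds for $m=3$ only for cyclic groups. The statements are collected in Theorems 1--3 at the end of Section 5.

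The idea of carrying a symmetry group on an embedded graph comes from \cite{AM,FMN}, and that of lifting an attractor to a cover from \cite{MS,GL}. Our building blocks are the Plykin attractor \cite{Pl} and the geometric Lorenz model \cite{ABS,GW}.

\section{Generating $m$-dimensional systems with preassigned equilibrium points}

In this section, we build a symmetric system with equilibrium set $S$ and show how to keep it polynomial after an attractor has been inserted. We study systems
\begin{equation}
x'=X(x),\qquad x\in\R^m,\qquad X(gx)=gX(x)\quad\text{for all } g\in G. \label{sys}
\end{equation}
Such a field $X$ is called \textit{equivariant}, and its flow is written $\varphi_t$. The fixed subspace of each $g\in G$ is invariant under the flow. A \textit{reflection} is an element whose fixed subspace is a hyperplane, its \textit{mirror}. A point $p$ is \textit{free} if its stabilizer $G_p$ is trivial.

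Assume (ii). At the free points $p\in S$, preassign matrices $J_p$ with no eigenvalue on the imaginary axis and with $J_{gp}=gJ_pg^{-1}$. If $G$ is a noncyclic subgroup of $SO(3)$, we may also select one point $p_*\in S$ whose stabilizer is generated by a half-turn, and require the field near $p_*$ to be
\begin{equation}
x'=x,\qquad y'=-2y,\qquad z'=-0.9z \label{saddle}
\end{equation}
in orthonormal coordinates centered at $p_*$, with the $z$-axis along the axis of the half-turn.

There are two cases. If $G$ fixes a unit vector $e$, put $E(x)=e$ and $S'=S$ (the \textit{parallel} case). Otherwise put $E(x)=x$ and $S'=S\setminus\{0\}$ (the \textit{radial} case). If $S'$ is empty, the field $E$ already has the required equilibria. If not, let $\ell_p=p+\R E(p)$ for $p\in S'$, and let $L$ be the union of these lines.

We first move the free points of $S$ slightly, by an equivariant diffeomorphism that has compact support and is a translation near each of them. It will be undone below. Thus we may assume, for each free $p\in S'$, that $\ell_p$ contains no point of $S'\setminus Gp$, and in the radial case that $gp=-p$ only if $g=-I$.

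Define the polynomials $w=\prod_\ell \operatorname{dist}(x,\ell)^2$ and $w_\ell=\prod_{\ell'\neq\ell}\operatorname{dist}(x,\ell')^2$, with products over the lines of $L$. In the parallel and radial cases respectively, put
\begin{equation}
b_0=\sum_\ell w_\ell(x)\prod_{p\in S\cap\ell}e\cdot(x-p),\qquad
b_0=\prod_{p\in S'}\left(1-\frac{(p\cdot x)\,w_{\ell_p}(x)}{|p|^2\,w_{\ell_p}(p)}\right).
\end{equation}
In the second formula, the factor belonging to $p$ equals $1$ on the other lines, and equals $1-t^j$ with $j$ odd at $x=tp$. Hence in both cases $b_0$ is $G$-invariant, its zeros on $L$ are exactly the points of $S'$, and they are simple along the lines. Let $\epsilon=\pm1$ be such that $\epsilon b_0$ has negative derivative in the direction $E$ at $p_*$. Take $\epsilon=1$ if no $p_*$ is selected.

Next we construct a field $T$ orthogonal to $E$ and vanishing on $L$. In the parallel case, let $u$ range over $L\cap e^\perp$ and put $\hat G=G$. In the radial case, let $u$ range over the unit vectors in $L$ and put $\hat G=G\cup(-G)$. Choose matrices $B_u$ on $E(u)^\perp$ with $B_{gu}=gB_ug^{-1}$ for $g\in\hat G$, as follows.
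\begin{itemize}
\item On the line of a free point, $u$ has trivial stabilizer in $\hat G$. Take $B_u=\operatorname{diag}(\pm1,1,\dots,1)$, with the sign specified below.
\item On the line of $p_*$, the stabilizer of $u$ in $\hat G$ consists of $G_{p_*}$ and the reflections $-g$, where $g\in G$ and $gu=-u$. All its elements have square $I$, so it is diagonal in some orthonormal basis. Take $B_u=\operatorname{diag}(1,-1)$ in that basis of $u^\perp$.
\item On the remaining orbits of lines, take $B_u=I$.
\end{itemize}
Interpolation followed by averaging over $\hat G$ gives a $\hat G$-equivariant polynomial map $Y$ with $Y(u)=0$ and $DY(u)=B_u$ on $E(u)^\perp$ for every $u$. In the parallel case we take $Y:e^\perp\to e^\perp$ and put $T(x)=Y(x-(e\cdot x)e)$. In the radial case $Y$ is odd. Multiplying its homogeneous parts by powers of $|x|^2$, we make it homogeneous without changing it on the unit sphere, and put $T=|x|^2Y-(x\cdot Y)x$. In both cases, at a point of $S'$, the matrix $DT$ vanishes on $E$ and is a positive multiple of $B_u$ on $E^\perp$.

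The points $u$ are nondegenerate, hence isolated, zeros of $T$ in $e^\perp$ or in the unit sphere. Therefore $w$ has a positive lower bound on $\{T=0\}\setminus L$, except, in the radial case, on a small neighborhood of $0$ where $b_0>0$. So for large $C$ and $N$ the polynomial
\[
b=\epsilon\left(b_0+Cw(1+|x|^2)^N\right)
\]
has no zero on $\{T=0\}\setminus L$. Consider the equivariant system
\begin{equation}
x'=T(x)+b(x)E(x). \label{back}
\end{equation}
Since $T\perp E$, its equilibria are given by $T=0$ and $bE=0$, so they are exactly the points of $S$. At $p\in S'$ its Jacobian is block triangular. The diagonal blocks are a positive multiple of $B_u$ and the nonzero derivative of $\epsilon b_0$ in the direction $E(p)$. In the radial case the Jacobian at $0$ is $\epsilon I$. Thus all equilibria are hyperbolic. At each free $p\in S'$, we choose the sign in $B_u$ so that the Jacobian determinant has the sign of $\det J_p$. (If $0$ is a free point, then $G$ is trivial and $0\in S'$.)

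At each free point, and at $p_*$, the Jacobian can now be joined to the required matrix by a path $J(\tau)$, $0\le\tau\le1$, of invertible matrices commuting with the stabilizer. At $p_*$ this holds because both matrices have a $2\times2$ block with negative determinant and a negative $1\times1$ block. Near such a point $p$, replace the field by its linear part with a radial cutoff. On a smaller ball, replace it by $J(\chi(|x-p|))(x-p)$, where $\chi$ is a cutoff equal to $1$ near $0$. No new zero appears. We do this equivariantly, undo the initial diffeomorphism, and call the resulting field $X_0$.

Finally, let $X$ be any smooth equivariant field whose zeros are the points of $S$, all hyperbolic, and which equals a polynomial field $Q$ for $|x|\geq r$. Take $r$ so large that $S\subset\{|x|<r\}$. By Weierstrass approximation, interpolation and averaging, there is an equivariant polynomial field $P_0$, arbitrarily $C^1$-close to $X$ on $|x|\leq3r$, with the same values and derivatives on $S$. Put
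\begin{equation}
P=P_0+\left(\frac{|x|}{2r}\right)^{2N}\Big(\prod_{p\in S}|x-p|^2\Big)\,Q. \label{poly}
\end{equation}
On $|x|\leq r$, the added term tends to $0$ in $C^1$ as $N\to\infty$, and it vanishes with its derivative on $S$. So the zeros of $P$ there are exactly the points of $S$. On $r\leq|x|\leq3r$ we have $P\cdot Q\geq P_0\cdot Q>0$. On $|x|\geq3r$ we have $|Q|\geq c|x|^{-k}$ for some $c,k>0$, since a continuous semialgebraic function on a closed semialgebraic set has at most polynomial growth \cite[\S2.6]{BCR}. Hence, for large $N$, the added term is longer than $P_0$ on this whole region, and $P$ has no zero there. We have proved the following.

\begin{proposition}
Assume (ii).

(a) There is a smooth equivariant field $X_0$, polynomial outside a ball, whose equilibria are hyperbolic and form the set $S$. It is linear, with the preassigned matrices, near the free points of $S$ and near $p_*$.

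(b) Every smooth equivariant field that is polynomial outside a ball and has finitely many equilibria, all hyperbolic, can be $C^1$-approximated on any ball by an equivariant polynomial field with exactly the same equilibria and the same Jacobians at them.
\end{proposition}

\section{Generating hyperbolic attractors with preassigned symmetry}

In this section, we insert a hyperbolic attractor into $X_0$ without creating equilibria. A compact set $U$ is a \textit{trapping region} if $\varphi_t(U)\subset\operatorname{int}U$ for all large $t$. The maximal invariant set $\Lambda$ in $U$ is an \textit{attractor} if it contains a dense forward orbit, and it is \textit{chaotic} if it has positive topological entropy. It is a \textit{robust chaotic attractor} if the maximal invariant set in $U$ is a chaotic attractor for every $C^1$-close field, equivariant or not. It is \textit{fully symmetric} if $g\Lambda=\Lambda$ for all $g\in G$ and only the identity fixes $\Lambda$ pointwise. Hyperbolic chaotic attractors are robust, by structural stability.

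A \textit{chamber} is a component of the complement of the mirrors of $G$. If there are no mirrors, it is all of $\R^m$. Let $H\subset G$ be a subgroup that maps some chamber to itself, and assume that $m\geq4$ or that $H$ is cyclic. Let $\Omega$ be the set of free points outside $S$. Then $\Omega/G$ is a manifold, on which $X_0$ induces a field without zeros. The part of $\Omega$ in the chamber is connected, because only subspaces of codimension at least two and finitely many points are removed. So each $h\in H$ is the monodromy of a loop in $\Omega/G$, that is, the loop lifts to a path from a fixed base point $x_0$ to $hx_0$. The loop reverses orientation exactly when $\det h=-1$.

We use the Plykin map in the following form (see \cite{Pl} and \cite[\S17.2]{KH}). The torus automorphism $\left(\begin{smallmatrix}3&2\\2&1\end{smallmatrix}\right)$ has determinant $-1$ and fixes the four fixed points of $-I$. Turn these points into sources by the derived-from-Anosov construction, symmetrically under $-I$. This construction does not depend on the sign of the stable eigenvalue. We can make the new map equal to $\zeta\mapsto(2+\sqrt5)\bar\zeta$ in a complex coordinate near each source, so that it descends smoothly to the quotient by $-I$. The result is an orientation-reversing diffeomorphism $F$ of $S^2$ with four fixed sources and a mixing hyperbolic attractor, whose basin is the complement of the sources.

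We now find a connected open set $W\subset\Omega/G$ whose loops have monodromy group $H$, together with a model field on $W$.

First let $m=3$, and let $h$ generate $H$. Remove one source from $S^2$, and take the suspension flow of $F$ if $\det h=-1$, or of $F^2$ if $\det h=1$. A diffeomorphism of the plane is isotopic to a reflection or to the identity. So the phase space is an open solid Klein bottle or an open solid torus. We identify it with a tubular neighborhood $W$ of an embedded loop with monodromy $h$.

Now let $m\geq4$, and let $h_1,\dots,h_k$ generate $H$, with $k\geq2$. Let $M_0$ be the sphere with three of the sources removed. An orientation-preserving diffeomorphism of $M_0$ that fixes each puncture is isotopic to the identity \cite[\S2.2]{FM}. Hence the suspension of $F^2$ is a flow on $M_0\times S^1$. Lift it to $M_1\times S^1$, where $M_1$ is a connected cover of $M_0$ of degree $k-1$. The surface $M_1$ is the interior of a disc with $k$ handles of index one. Let $Z$ be the flat vector bundle of rank $m-3$ over $M_1$ with holonomy $\operatorname{diag}(\det h_i,1,\dots,1)$ along the $i$-th handle. Extend the flow to $Z\times S^1$, using the flat connection and the contraction $v'=-v$ on the fibers.

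The manifold $Z$ is the interior of an $(m-1)$-ball with $k$ handles of index one. In dimension at least three, such a manifold is determined, compatibly with the handles, by which handles reverse orientation. Hence $Z\cong Z'\times\R$, where $Z'$ is a manifold of the same kind of dimension $m-2$ with the same orientation-reversing handles. For the same reason, $Z'\times\R^2$ is diffeomorphic to a neighborhood in $\Omega/G$ of an embedded bouquet of $k$ loops with monodromies $h_1,\dots,h_k$. This gives an open embedding
\begin{equation}
W=Z\times S^1\cong Z'\times(\R^2\setminus\{0\})\subset Z'\times\R^2\subset\Omega/G,
\end{equation}
and the monodromy group of $W$ is $H$.

In both cases the model field has no zero. It has a hyperbolic attracting set with dense periodic orbits and positive entropy, whose basin is the complement in $W$ of a closed submanifold of codimension two. Moreover, $W$ has the homotopy type of a complex of dimension at most $m-2$, while $\R^m\setminus\{0\}$ is $(m-2)$-connected. By obstruction theory, there is a smooth homotopy $X_\tau$ of fields without zeros on $W$, from $X_0$ to the model field $X_1$. Let $\chi:W\to[0,1]$ have compact support and equal $1$ near a forward invariant trapping region of the model. The field $X_{\chi(x)}(x)$ lifts to $\Omega$ and extends by $X_0$ to an equivariant field on $\R^m$. It has the same equilibria as $X_0$, and it equals $X_0$ near $S$ and near infinity.

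Let $\tilde W$ be a component of the preimage of $W$ with stabilizer $H$, and let $\Lambda$ be the preimage in $\tilde W$ of the attracting set. The cover is finite, so $\Lambda$ is a hyperbolic attracting set with dense periodic orbits and positive entropy. By the spectral decomposition theorem, it is a finite disjoint union of attractors. Their basins are disjoint open sets whose union is $\tilde W$ minus a closed submanifold of codimension two. This union is connected, so $\Lambda$ is a single attractor.

Apply Proposition 1(b). The continuation of $\Lambda$ is the maximal invariant set in an $H$-invariant trapping region in $\tilde W$. So it is $H$-invariant and disjoint from its images under $G\setminus H$. We have proved the following.

\begin{proposition}
Assume (ii). Let $H\subset G$ preserve a chamber, and let $m\geq4$ or $H$ be cyclic. Then there is an equivariant polynomial field with equilibrium set $S$, with the Jacobians of Proposition 1, and with a hyperbolic chaotic attractor $\Lambda$ that consists of free points and satisfies $\{g\in G:g\Lambda=\Lambda\}=H$.
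\end{proposition}

\section{Generating Lorenz-like attractors with noncyclic symmetry}

In this section, we treat the remaining case, where $G\subset O(3)$ is noncyclic and has no reflection. Such a group lies in $SO(3)$. Indeed, suppose that it does not. If $-I\in G$, then $G$ has no half-turn, so $G\cap SO(3)$ is cyclic of odd order and $G$ is cyclic. If $-I\notin G$, then $g\mapsto(\det g)g$ identifies $G$ with a rotation group whose half-turns all lie in one subgroup of index two. The list of finite rotation groups shows that this group is cyclic.

Thus $G$ is dihedral, of order $2n\geq4$, or is the rotation group $A_4$, $S_4$ or $A_5$ of a regular polyhedron. Each of these has two generators. Moreover, if a stabilizer $G_p=\{I,s\}$ has order two, then $G=\langle s,g\rangle$ for some $g$. This is clear for the dihedral groups. For the other three, up to conjugacy, take
\[
(s,g)=((12)(34),(123)),\qquad((12),(1234)),\qquad((12)(34),(135)).
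\]

Assume (ii), and let $p\in S$ have a stabilizer of order at most two. By Proposition 1(a), we may take $X_0$ equal to (\ref{saddle}) near $p$, and hence near every point of $Gp$. After scaling the coordinates, each point of $Gp$ has a box $|x|\leq2$, $|y|\leq1$, $|z|\leq1$ near which (\ref{saddle}) holds, and these boxes are disjoint. Each box has two exit faces $x=\pm2$ and a \textit{section} $z=1$, $|x|\leq1$, $|y|\leq1$.

Put $\kappa=10^{-3}$. Let $\psi:[-1,1]\to(-1,1)$ be an increasing smooth embedding with $\psi(z)=1.7\cdot2^{0.9}z-0.9$ for $0\leq z\leq2^{-0.9}$. A \textit{tube} is an embedded flow box that continues the linear flow at both ends and carries an exit face into a section by
\begin{equation}
(2,y,z)\longmapsto\left(\psi(z),\tfrac12\pm\kappa y,1\right). \label{tube}
\end{equation}
The sign is dictated by orientation. The change of coordinates $(x,y)\mapsto(-x,-y)$ is allowed at either end.

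If $G_p=\{I,s\}$, take one tube from the box at $p$ to the box at $gp$, where $G=\langle s,g\rangle$. If $p$ is free, take tubes from the two exit faces at $p$ to the boxes at $g_1p$ and $g_2p$, where $G=\langle g_1,g_2\rangle$. The first lands near $y=\frac12$ and the second near $y=-\frac12$. Then add all images under $G$.

The tubes can be chosen disjoint from one another, from $S$, from the rotation axes and, except at their ends, from the boxes. To see this, note that the complement of the boxes, the axes and $S$ is connected, and that $G$ acts freely on it. Choose the central arcs disjoint and embedded in the three-dimensional quotient, and thicken them. On a slightly wider tube, the tube field and $X_0$ have no zeros and agree near the ends. Since $\R^3\setminus\{0\}$ is simply connected, they are homotopic relative to the ends through fields without zeros. A cutoff in the transverse directions, as in Section 3, gives an equivariant field $X$ that has these tubes and has the same equilibria as $X_0$.

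The union $U$ of the boxes and tubes is a $G$-invariant trapping region. The boxes and tubes are the vertices and edges of a connected directed graph, with two edges entering and two leaving each vertex. Such a graph is strongly connected. On each half $x>0$ or $x<0$ of each section, up to the allowed changes of sign, the return map is
\begin{equation}
R(x,y)=\left(1.7x^{0.9}-0.9,\ \tfrac12\pm\tfrac14\kappa x^2y\right),\qquad 0<x\leq1. \label{ret}
\end{equation}

Now let $Y$ be any field sufficiently $C^1$-close to $X$, and let $\Lambda$ be its maximal invariant set in $U$. We prove that $\Lambda$ has a dense forward orbit. From now on, $R=(R_1,R_2)$ is the return map of $Y$.

The local stable manifold of the equilibrium in a box cuts the section along a curve $\Gamma$ that is $C^1$-close to $x=0$, and divides it into two \textit{halves}. We identify each half with the edge through which it leaves. As a point of a half tends to $\Gamma$, its image tends to the first return of an unstable separatrix, which we call the \textit{tip} of that edge. Each half contains exactly one tip. In the coordinates of (\ref{ret}), the tip has first coordinate within $0.01$ of $-0.9$, and
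\begin{equation}
-0.91\leq R_1\leq0.81,\qquad R_1>0.6\ \text{ if } x\geq0.89,\qquad R_1>0.1\ \text{ if } x\geq0.6. \label{values}
\end{equation}
The last two bounds follow from $x^{0.9}\geq x$. We claim that also
\begin{equation}
|\partial_xR_1|\geq1.52,\qquad
\max\left\{|\partial_yR_1|,\ |\partial_xR_2|,\ |\det DR|\right\}\leq\kappa|\partial_xR_1|. \label{est}
\end{equation}
These inequalities are strict for (\ref{ret}). So they persist at the points whose passage time through the box is below any fixed bound.

For long passages, take a vector $v=(v_1,v_2,0)$ tangent to the section, with $|v_2|\leq|v_1|/\kappa$. Along the orbit, the cross product $\omega=Y\times D\varphi_tv$ satisfies
\[
\omega'=\left((\operatorname{tr}DY)I-DY^{T}\right)\omega .
\]
In the box this matrix is close to $\operatorname{diag}(-2.9,\,0.1,\,-1)$. Initially $\omega$ is close to $(0.9v_2,\,-0.9v_1,\,xv_2+2yv_1)$, so it lies in a fixed cone about the second axis. If $Y$ is close enough to $X$, then this cone is invariant and $|\omega_2|$ grows at least like $e^{0.05t}$. Also $|(\omega_1,\omega_3)|/|\omega_2|$ is as small as we wish after a sufficiently long fixed time.

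If $(0,\eta,\zeta)$ is the image of $v$ on the exit face, then $\omega_2=-Y_1\zeta$ and $\omega_3=Y_1\eta$, where $|Y_1|$ is close to $2$. Thus $|\zeta/v_1|$ is large and $|\eta/\zeta|$ is small. The tube map is $C^1$-close to (\ref{tube}), so $\bar v=DRv$ satisfies $|\bar v_1|\geq2|v_1|$ and $|\bar v_2|\leq\kappa|\bar v_1|$. The choice $v_2=0$ gives the bounds on $\partial_xR_1$ and $\partial_xR_2$. The fact that $\bar v_1\neq0$ for all these $v\neq0$ gives the bound on $\partial_yR_1$. Finally, the divergence in the box is close to $-1.9$, so $\det DR$ is small by Liouville's formula. This proves (\ref{est}).

For every tangent vector $v$ and its image $\bar v=DRv$, we have
\begin{equation}
v_1=\frac{\bar v_1-(\partial_yR_1)v_2}{\partial_xR_1},\qquad
\bar v_2=\frac{(\partial_xR_2)\bar v_1+(\det DR)v_2}{\partial_xR_1}. \label{cross}
\end{equation}
Call a curve in a section \textit{horizontal} if it is the graph of a $1$-Lipschitz function on a nontrivial $x$-interval. The length of the interval is its \textit{width}. Call a curve \textit{vertical} if it is a graph $x=\xi(y)$, $|y|\leq1$, with $|\xi'|\leq0.01$. By (\ref{est}) and (\ref{cross}), the image of a horizontal curve in one half is horizontal and at least $1.5$ times as wide. Also, if $|\bar v_1|\leq0.01|\bar v_2|$, then
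\begin{equation}
|v_1|\leq0.01|v_2|,\qquad|\bar v_2|\leq2\kappa|v_2|. \label{vert}
\end{equation}

Fix a horizontal curve $\gamma$. We first apply the interval growth argument of Williams \cite{Wi}. If $\gamma$ misses $\Gamma$, its width grows by a factor of at least $1.5$. If it meets $\Gamma$, the image of its wider part starts at a tip. Either this image meets $\Gamma$, or the next image is at least $1.5^2/2>1$ times as wide as $\gamma$. Widths are bounded, so some iterate of $\gamma$ contains a horizontal curve from a tip to $\Gamma$.

For an edge $a$, let $\pi(a)$ be the half that contains its tip. Then $\pi$ is a permutation of the edges. Say that $a$ is \textit{reached} if some iterate of $\gamma$ contains a horizontal curve that starts at the tip of $a$ and extends to $|x|=0.6$ on the other side of $\Gamma$. By (\ref{values}), if an iterate contains a horizontal curve from the tip of $a$ to $\Gamma$, then $\pi(a)$ is reached. So the set of reached edges is nonempty and invariant under $\pi$, hence also under $\pi^{-1}$.

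Let $a$ be reached, and let $a'$ be the half opposite to $\pi(a)$ in the same section. Then $a'$ contains a horizontal curve from $\Gamma$ to $|x|=0.6$ in an iterate of $\gamma$. By (\ref{values}), its image runs from the tip of $a'$ across $\Gamma$. Hence $\pi(a')$ is reached, and so is $a'$. Thus both edges that follow $a$ are reached. By strong connectivity, every edge is reached.

Next let $q_0\in\Lambda$ lie in a section and have preimages $q_n$ for all $n$, with $R(q_{n+1})=q_n$. All $q_n$ have $|x|\leq0.91$. Given a vertical curve $V_n:x=\xi(y)$ through $q_n$, consider $\Phi=R_1-\xi(R_2)$ on the half containing $q_{n+1}$. This function is strictly monotone in $x$, vanishes at $q_{n+1}$, and extends continuously to $\Gamma$ with a constant value. By monotonicity this value is not zero. By (\ref{vert}), the zero curve of $\Phi$ through $q_{n+1}$ is a graph over $y$ of slope at most $0.01$. It can approach neither $\Gamma$ nor the side $|x|=1$. So it is a vertical curve $V_{n+1}$, and $R(V_{n+1})\subset V_n$.

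Starting with the vertical segment through $q_0$, we obtain curves $V_n$ for which $R^n(V_n)$ contains $q_0$ and has diameter at most $2(2\kappa)^n$. Since $q_n$ is in the image of $R$, it is joined to a tip by a horizontal curve, so $V_n$ passes strictly on the inner side of that tip. By (\ref{values}), it also passes on the inner side of the other tip of the section. Furthermore, $V_n$ lies in $x<0.6$ or in $x>-0.6$. Both edges entering the section are reached, so $V_n$ meets an iterate of $\gamma$. Hence the forward orbit of $\gamma$ accumulates at $q_0$.

Every point of $\Lambda$ is either on the forward orbit of such a point $q_0$ or in the unstable manifold of an equilibrium. The forward orbit of $\gamma$ also accumulates on all these unstable manifolds, because its iterates cross $\Gamma$ in every section. Replacing $\gamma$ by a piece of a high iterate, we conclude that
\begin{equation}
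\Lambda\subset\overline{\bigcup_{t\geq t_0}\varphi_t(\gamma)}\qquad\text{for every horizontal curve $\gamma$ and every } t_0. \label{dense}
\end{equation}

Arbitrarily high iterates of $\gamma$ contain horizontal curves of width at least $1$. By the Arzel\`a--Ascoli theorem, $\Lambda$ itself contains a horizontal curve $\gamma_0$. Let $O_1$ and $O_2$ be open sets meeting $\Lambda$. By (\ref{dense}), $\varphi_t(\gamma_1)\subset O_1$ for some $t$ and some subarc $\gamma_1\subset\gamma_0$. By (\ref{dense}) again, the orbit of $\gamma_1$ meets $O_2$ at arbitrarily late times. Baire's theorem now gives a dense forward orbit in $\Lambda$.

For the entropy we use two published results on $C^1$ flows.
\begin{enumerate}
\item[(A)] In dimension three, consider an attractor that remains an attractor, different from a single orbit, under all small $C^1$ perturbations. If it contains no equilibrium, it is uniformly hyperbolic. Otherwise it is singular hyperbolic, and each equilibrium in it has real eigenvalues $\lambda_1<\lambda_2<0<\lambda_3$. See \cite{MPP} and \cite{AP}.
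\item[(B)] A Lyapunov stable singular hyperbolic set whose equilibria are hyperbolic has positive topological entropy \cite[Theorem C]{PYY}.
\end{enumerate}
By (A) and (B), $\Lambda$ is chaotic for every $Y$ near $X$. Take for $Y$ the polynomial field of Proposition 1(b). Then $\Lambda$ is $G$-invariant, and it contains free points in the tubes. We have proved the following.

\begin{proposition}
Let $G\subset O(3)$ be noncyclic and without reflections. Let $0\in S$, and let $p\in S$ satisfy $|G_p|\leq2$. Then there is an equivariant polynomial field with equilibrium set $S$ and a fully symmetric robust chaotic attractor whose equilibria are exactly the points of $Gp$. All equilibria are hyperbolic, and the Jacobians at the free points of $S\setminus Gp$ can be preassigned.
\end{proposition}

\section{Determining the possible symmetries and equilibria}

In this section, we show that the preceding constructions cover all possible cases. Let $X$ be any equivariant $C^1$ field with a fully symmetric robust chaotic attractor $\Lambda$.

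Firstly, a mirror is invariant, so a dense orbit of $\Lambda$ lies in one of the closed half-spaces that it bounds. Then $\Lambda$ lies in that half-space and, by symmetry, in the mirror. This contradicts full symmetry, so (i) holds. Secondly, the vector $X(0)$ is fixed by $G$, so (ii) holds for the set of equilibria.

Thirdly, let $m=3$ and let $G$ be noncyclic, so that $G\subset SO(3)$. Suppose that $\Lambda$ is uniformly hyperbolic. Then it contains no equilibrium. By \cite{Wil}, there is a smooth proper function $V\geq0$ on its basin that vanishes exactly on $\Lambda$ and has negative derivative along $X$ elsewhere. By averaging, we take $V$ to be $G$-invariant. For small $\delta>0$, the set $M=\{V\leq\delta\}$ is a compact $G$-invariant manifold, and $X$ points inward along its boundary. Each component of $M$ meets the connected set $\Lambda$, so $M$ is connected.

The stable line field on $\Lambda$ extends continuously to $M$, and the extension is nowhere parallel to $X$ if $\delta$ is small. Projecting along $X$ gives a line field on $\partial M$, so every component of $\partial M$ is a torus. This observation is standard; see for example \cite{BBY}. Since $M$ is connected and each of these tori separates $\R^3$, the unbounded component of $\R^3\setminus M$ is bounded by a single torus $\mathcal T$. This torus is $G$-invariant.

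A rotation axis is an invariant line. If it met $M$, an orbit on it would converge to an equilibrium in $\Lambda$. Hence $G$ acts freely on $\mathcal T$. It preserves the orientation of $\mathcal T$, because it preserves that of $\R^3$ and the two sides of $\mathcal T$. Thus $\mathcal T\to\mathcal T/G$ is a covering of a torus by a torus. It follows that $G$ is abelian and acts trivially on $H^1(\mathcal T)$.

The only noncyclic abelian finite rotation group is generated by two half-turns $s_1,s_2$ about perpendicular axes. Let $\theta$ be the angle about the axis of $s_1$. Since $s_2^*d\theta=-d\theta$, the class of $d\theta$ in $H^1(\mathcal T)$ is zero, so $\theta$ has a continuous real branch on $\mathcal T$. Then $\theta\circ s_1-\theta$ is a constant in $\pi+2\pi\mathbb Z$, whereas $s_1^2=I$ forces this constant to be zero. This contradiction shows that $\Lambda$ is not uniformly hyperbolic.

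By (A), $\Lambda$ therefore contains equilibria, and each has three distinct real eigenvalues. The stabilizer of such an equilibrium commutes with the Jacobian, so all its elements have square $I$. The stabilizer of a nonzero point is a cyclic group of rotations, so for a nonzero equilibrium in $\Lambda$ it has order at most two.

It remains to find a nonzero equilibrium when $0\in\Lambda$. In this case $G$ is the four-element group above, and the eigenlines at $0$ are its three axes. An unstable separatrix of $0$ then lies in an axis. It also lies in $\Lambda$, so it is bounded and converges to a nonzero equilibrium in $\Lambda$.

In all cases, $\Lambda$ contains an equilibrium $p$ with $|G_p|\leq2$, and with it the whole orbit $Gp$. This proves (iii). Combining these facts with Proposition 2 for $H=G$ and with Proposition 3, we obtain the main results.

\begin{theorem}
Let $m\geq3$, let $G\subset O(m)$ be finite, and let $S\subset\R^m$ be finite and $G$-invariant. There is an equivariant polynomial system with equilibrium set exactly $S$ and a fully symmetric robust chaotic attractor if and only if (i), (ii) and (iii) hold. These conditions are necessary even for $C^1$ systems.

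When they hold, all equilibria can be taken hyperbolic. Unless $m=3$ and $G$ is noncyclic, the attractor can be taken uniformly hyperbolic. The Jacobians at the free equilibria outside the attractor can be any preassigned hyperbolic matrices with $J_{gp}=gJ_pg^{-1}$.
\end{theorem}

\begin{theorem}
Let $G\subset O(3)$ be finite, noncyclic and without reflections. Every fully symmetric robust chaotic attractor of an equivariant $C^1$ system contains at least $|G|/2$ equilibria. The bound is attained by a polynomial system whose only other equilibrium is the origin. Thus the least number is $n$ for the dihedral group of order $2n$, and $6$, $12$ and $30$ for the tetrahedral, octahedral and icosahedral rotation groups.
\end{theorem}

For the sharpness in Theorem 2, apply Proposition 3 to $S=\{0\}\cup Gp$ with $|G_p|=2$.

Now allow $G$ to contain reflections. Let $\Lambda$ be a hyperbolic chaotic attractor that contains a free point, and let $H=\{g\in G:g\Lambda=\Lambda\}$. A dense orbit of $\Lambda$ cannot lie in a mirror, so it lies in a chamber, and $\Lambda$ lies in the closure of that chamber. Hence $H$ preserves the chamber, which is the restriction found in \cite{FMN}. In particular, $H$ contains no reflection. If $m=3$, the torus argument above shows that $H$ is cyclic. Proposition 2 with $S=\{0\}$ gives the converse, and we obtain the following.

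\begin{theorem}
Let $m\geq3$ and let $H\subset G\subset O(m)$ be finite groups. Then $H$ is the symmetry group of a hyperbolic chaotic attractor, containing a free point, of some $G$-equivariant flow if and only if $H$ preserves a chamber of $G$ and, in case $m=3$, $H$ is cyclic. The vector field can be taken polynomial.
\end{theorem}

For $m\geq5$ and smooth fields, the hyperbolic realization in Theorem 3 is due to \cite{FMN}.

The situation of \cite{WC,ZS} is the case of Theorem 1 in which $G$ is generated by the rotation through $2\pi/n$ in the $(x_1,x_m)$-plane and $S$ consists of $q$ free orbits. For all $m\geq3$, $n\geq1$ and $q\geq0$, we obtain a polynomial system on the whole of $\R^m$ with exactly $nq$ equilibria, at preassigned symmetric positions, and with a hyperbolic chaotic attractor of $n$-fold symmetry. Taking $J_p=-I$ makes all the equilibria stable. The attractor is then hidden, in the sense that its basin misses a neighborhood of every equilibrium.

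\section{Conclusion}

We have characterized the finite orthogonal symmetry groups and the finite equilibrium sets of polynomial systems with a fully symmetric robust chaotic attractor, in every dimension $m\geq3$. From dimension four on, the only obstructions are reflections and the equilibrium forced at the origin. In dimension three, a noncyclic symmetry excludes uniform hyperbolicity and places at least $|G|/2$ equilibria in the attractor, and this bound is sharp. The method gives no estimate for the degree of the polynomials, and orbits outside the basin of the attractor may be unbounded.

\end{document}
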